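\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc Definition}

\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ssa}{{\mathsf a}}
\newcommand{\ssx}{{\mathsf x}}
\newcommand{\ssy}{{\mathsf y}}
\newcommand{\ssz}{{\mathsf z}}
\newcommand{\cmax}{{\rm max}}
\newcommand{\cmin}{{\rm min}}
\newcommand{\cort}{{\rm ort}}
\newcommand{\TMAX}{\cT_{\cmax}}
\newcommand{\TMIN}{\cT_{\cmin}}
\newcommand{\TORT}{\cT_{\cort}}

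\title{\sc Unavoidable subprojections from a single application of Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Ghandehari and Pham proved that every union-closed set system of infinite
breadth has one of three configurations, $\TMAX(\cE)$, $\TMIN(\cE)$ or
$\TORT(\cE)$, as a subprojection. We give a one-page proof of their theorem.
It applies Ramsey's theorem once, to a colouring of the $4$-element subsets of
$\Nat$ with three colours, one for each configuration.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Initial definitions}

Throughout, $\Om$ is a set and $\Nat=\{1,2,\dots\}$. Our terminology is that of
\cite{CGP}.

\begin{dfn}[Breadth]\label{d:breadth}
A set system $\cS\subseteq\cP(\Om)$ is \emph{union-closed} if it contains the
union of any two of its members. Its \emph{breadth} is then the least
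$n\in\Nat$ such that, among any $\ssx_1,\dots,\ssx_{n+1}\in\cS$, one is contained
in the union of the others. The breadth is \emph{infinite} when there is no
such~$n$.
\end{dfn}

\begin{dfn}[The three configurations]\label{d:configurations}
Suppose that $\cE=(E_n)_{n\geq1}$ is a sequence of pairwise disjoint sets with
$|E_n|=n+1$. Write $E_{<n}=\bigcup_{m<n}E_m$ and $E_{>n}=\bigcup_{m>n}E_m$, and put
\begin{align*}
\TMAX(\cE)&=\{E_{<n}\cup\ssa : n\in\Nat,\ \emptyset\neq\ssa\subseteq E_n\},\\
\TMIN(\cE)&=\{E_{>n}\cup\ssa : n\in\Nat,\ \emptyset\neq\ssa\subseteq E_n\},\\
\TORT(\cE)&=\{E_{<n}\cup E_{>n}\cup\ssa : n\in\Nat,\ \emptyset\neq\ssa\subseteq E_n\}.
\end{align*}
\end{dfn}

All three systems are union-closed. This is clear for two members with the same
value of~$n$. Two members with different values of $n$ are nested in the first
two systems, and in the third their union is the member $\bigcup_m E_m$.

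\subsection{Statement of the main result}

\begin{dfn}[Subprojections]
For $\cS\subseteq\cP(\Om)$ and $\emptyset\neq\Gm\subseteq\Om$, write
$\cS\owedge\Gm=\{\ssx\cap\Gm:\ssx\in\cS\}$. The \emph{subprojections} of $\cS$
are the systems $\cS'\owedge\Gm$ with $\cS'\subseteq\cS$.
\end{dfn}

Our purpose is to give a short proof of the following result, which is
\cite[Theorem~1.6]{CGP}.

\begin{thm}[Choi--Ghandehari--Pham]\label{t:main}
Suppose that $\cS\subseteq\cP(\Om)$ is union-closed and has infinite breadth.
Then there are a sequence $\cE=(E_n)_{n\geq1}$ of pairwise disjoint subsets of
$\Om$ with $|E_n|=n+1$, a union-closed system $\cS'\subseteq\cS$, and a label
$*\in\{\cmax,\cmin,\cort\}$, such that
\[
\cS'\owedge\Gm=\cT_*(\cE),\qquad\text{where }\Gm=\bigcup_{n\geq1}E_n .
\]
\end{thm}

\subsection{Some context and connections}

\paragraph{The original proof.}
The only earlier proof known to us is the one in \cite{CGP}. It introduces two
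obstructions to extending a partial configuration, shows that they are inherited
by subprojections, and passes to a subprojection on which they behave uniformly.
Each configuration is then built by its own recursion, which must preserve
infinite breadth at every stage. We need neither the obstructions nor the
recursions, and we use the hypothesis on breadth just once.

Some elementary ingredients of our proof do come from \cite{CGP} (we follow the
numbering of the arXiv version). These are the use of witnesses (Section~2.3
there), the incidence patterns by which the configurations are recognized
(Section~3.1), the addition of earlier sets in the case of $\TMAX$
(Proposition~3.4), and the choice of $\cS'$ (Lemma~2.1). What we need of them is
proved below.

\paragraph{Related structural results.}
For systems whose members are finite, the theorem goes back to
\cite[Proposition~4.10]{CGP1}. A result of the same kind for large finite set
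systems is due to Balogh and Bollob\'as \cite{BB}.

\paragraph{Ramsey theory.}
In \cite[Section~1.3.1]{CGP} it is suggested that Theorem~\ref{t:main} is not a
consequence of the usual Ramsey theorems for graphs and hypergraphs. Our point is
that it does follow from the usual theorem for quadruples, once the witnesses are
suitably indexed. Comparing two pairs by colouring a quadruple is a classical
device, familiar from proofs of the canonical Ramsey theorem of Erd\H{o}s and
Rado \cite{ER}, and we claim novelty only for its use here.

\subsection{Overview of the proof of the main result}

Infinite breadth says that the incidence matrix of $\cS$ contains arbitrarily
large identity submatrices. We want to make the entries \emph{between} these
submatrices uniform, while keeping their sizes unbounded. If the diagonal
positions are indexed by single integers, a homogeneous set may retain only one
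position from each submatrix. We therefore index them by pairs $p<q$, where $q$
names the submatrix and $p$ the position in it. Then \emph{every} infinite set of
integers retains arbitrarily large pieces of the submatrices, and Ramsey's theorem
can be applied directly.

The proof is complete at the end of Section~\ref{s:proof}.
Section~\ref{s:complements} is optional. It shows that Ramsey's theorem can be
replaced by a short pigeonhole argument, and it recovers a refinement of
Theorem~\ref{t:main} obtained in \cite{CGP}.

\section{Preliminary results}

The only result that we use without proof is the following case of
\cite[Theorem~A]{Ramsey}.

\begin{thm}[Ramsey]\label{t:ramsey}
If the $4$-element subsets of $\Nat$ are coloured with finitely many colours,
then there is an infinite $H\subseteq\Nat$ whose $4$-element subsets all have the
same colour.
\end{thm}

\begin{lem}[Witnesses]\label{l:witness}
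If $\cS\subseteq\cP(\Om)$ has infinite breadth and $k\in\Nat$, then there are
$\ssx_1,\dots,\ssx_k\in\cS$ and $\gm_1,\dots,\gm_k\in\Om$ such that
$\gm_j\in\ssx_i$ if and only if $i=j$.
\end{lem}

\begin{proof}
By Definition~\ref{d:breadth} there are $\ssx_1,\dots,\ssx_{k+1}\in\cS$, none
contained in the union of the others. For $j\leq k$, pick
$\gm_j\in\ssx_j\setminus\bigcup_{i\neq j}\ssx_i$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $I=\{(p,q)\in\Nat^2:p<q\}$, and call the finite set
$I_q=\{(p,q):1\leq p<q\}$ a \emph{row} of~$I$. Applying Lemma~\ref{l:witness} to
each row, choose $\ssx_i\in\cS$ and $\gm_i\in\Om$ for $i\in I$ so that
\begin{equation}\label{eq:row}
\gm_j\in\ssx_i\iff i=j,\qquad\text{whenever $i$ and $j$ lie in the same row.}
\end{equation}

\paragraph{The colouring.}
For $i,j\in I$, put
\[
c(i,j)=
\begin{cases}
\cmax&\text{if }\gm_j\notin\ssx_i,\\
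\cmin&\text{if }\gm_j\in\ssx_i\text{ and }\gm_i\notin\ssx_j,\\
\cort&\text{if }\gm_j\in\ssx_i\text{ and }\gm_i\in\ssx_j.
\end{cases}
\]
Give the quadruple $p<q<r<s$ the colour $c\bigl((p,q),(r,s)\bigr)$. By
Theorem~\ref{t:ramsey}, all quadruples from some infinite $H\subseteq\Nat$ have
the same colour~$*$. Cut $H$, in increasing order, into consecutive pieces
$H_1,H_2,\dots$ with $|H_n|=n+2$, and put
\[
q_n=\max H_n,\qquad B_n=\{(p,q_n):p\in H_n,\ p<q_n\}.
\]
Then $B_n$ consists of $n+1$ elements of a single row. If $m<n$,
$(p,q_m)\in B_m$ and $(r,q_n)\in B_n$, then $p<q_m<r<q_n$ all lie in~$H$. Hence
\begin{equation}\label{eq:between}
c(i,j)=*\qquad\text{whenever $i\in B_m$, $j\in B_n$ and $m<n$.}
\end{equation}

\paragraph{The sets $E_n$.}
Put $E_n=\{\gm_i:i\in B_n\}$ and $\Gm=\bigcup_nE_n$. By \eqref{eq:row} we have
$|E_n|=n+1$, and $\ssx_i\cap E_n=\{\gm_i\}$ for $i\in B_n$.
By \eqref{eq:between}, for every $n$ and every $i\in B_n$:
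\begin{itemize}
\item if $*=\cmax$, then $\ssx_i$ is disjoint from $E_{>n}$;
\item if $*=\cmin$, then $\ssx_i$ contains $E_{>n}$ and is disjoint from $E_{<n}$;
\item if $*=\cort$, then $\ssx_i$ contains both $E_{>n}$ and $E_{<n}$.
\end{itemize}
In each case a point of $E_{>n}$ lies in all or none of the $n+1\geq2$ sets
$\ssx_i$ $(i\in B_n)$, whereas a point of $E_n$ lies in exactly one of them. So
the sets $E_n$ are pairwise disjoint. Put $\cE=(E_n)_{n\geq1}$.

\paragraph{The configuration.}
Given $\emptyset\neq\ssa\subseteq E_n$, let $\ssy\in\cS$ be the union of those
$\ssx_i$ with $i\in B_n$ and $\gm_i\in\ssa$. If $*=\cmin$ then
$\ssy\cap\Gm=E_{>n}\cup\ssa$, and if $*=\cort$ then
$\ssy\cap\Gm=E_{<n}\cup E_{>n}\cup\ssa$. If $*=\cmax$, let $\ssz$ be the union of
the finitely many $\ssx_i$ with $i\in\bigcup_{m<n}B_m$. Then $\ssz$ contains
$E_{<n}$ and is disjoint from $E_n\cup E_{>n}$, so $\ssy\cup\ssz$ is a member of
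$\cS$ with $(\ssy\cup\ssz)\cap\Gm=E_{<n}\cup\ssa$.

Thus $\cT_*(\cE)\subseteq\cS\owedge\Gm$ in all three cases. Consequently
\[
\cS'=\{\ssx\in\cS:\ssx\cap\Gm\in\cT_*(\cE)\}
\]
satisfies $\cS'\owedge\Gm=\cT_*(\cE)$, and it is union-closed because $\cS$ and
$\cT_*(\cE)$ are. This proves Theorem~\ref{t:main}. \qed

\section{Two complements}\label{s:complements}

\subsection{Replacing Ramsey's theorem by the pigeonhole principle}

Theorem~\ref{t:ramsey} served only to produce a colour $*$ and sets $B_n$, each
consisting of $n+1$ elements of one row, for which \eqref{eq:between} holds. The
next lemma does this directly, so the proof need not rely on any cited result.

\begin{lem}\label{l:pigeonhole}
For every colouring $c$ of $I\times I$ with three colours, there are a colour $*$
and sets $B_n$, each consisting of $n+1$ elements of one row, that satisfy
\eqref{eq:between}.
\end{lem}

\begin{proof}
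Call $A\subseteq I$ \emph{large} if $\sup_q|A\cap I_q|=\infty$. When a large set
is split into finitely many parts, one part is large.

Put $A_0=I$. Given a large set $A_{t-1}$, choose $C_t\subseteq A_{t-1}$ consisting
of $3t+1$ elements of one row. Split $A_{t-1}$ into finitely many parts by
classifying $j$ according to the tuple $(c(i,j))_{i\in C_t}$, and let $A_t$ be a
large part. For each $i\in C_t$ the function $c(i,\cdot)$ is constant on $A_t$.
So there is $D_t\subseteq C_t$, of size $t+1$, such that $c$ takes a single value
$c_t$ on $D_t\times A_t$.

Choose $t_1<t_2<\cdots$ such that all $c_{t_n}$ equal the same colour $*$. As
$t_n\geq n$, we can take $B_n\subseteq D_{t_n}$ of size $n+1$. If $m<n$ then
$B_m\times B_n\subseteq D_{t_m}\times A_{t_m}$, which gives \eqref{eq:between}.
\end{proof}

This is the standard proof of Ramsey's theorem for pairs, with large sets in place
of infinite ones and finite blocks in place of points. The sets that are not large
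form the ideal known as $\mathcal{ED}_{\rm fin}$; for partition properties of this
and related ideals, see \cite{HMTU,Pelayo}.

\subsection{Recovering the automatic subprojections}

The proof in \cite{CGP} also shows that $\cS$ has a subprojection which is
``automatic'' in the following sense. Let $\cT$ be union-closed with infinite
breadth, and consider families $\ssx_1,\dots,\ssx_k\in\cT$ with witnesses
$\gm_1,\dots,\gm_k$ as in Lemma~\ref{l:witness}. Then $\cT$ is \emph{$J$-blocked}
if, for some $k\geq2$ and every such family of size $k$, the system
\[
\cT_J=\{\ssx\setminus(\ssx_1\cup\dots\cup\ssx_k):\ssx\in\cT\}
\]
has finite breadth. It is \emph{$W$-blocked} if the same condition holds with
$\cT_J$ replaced by
\[
\cT_W=\{\ssx\in\cT:\gm_1,\dots,\gm_k\notin\ssx\}.
\]
A union-closed system of infinite breadth is \emph{$\TMAX$-}, \emph{$\TMIN$-} or
\emph{$\TORT$-automatic} if each of its union-closed subprojections of infinite
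breadth is, respectively, not $J$-blocked; $J$-blocked but not $W$-blocked; or
both $J$-blocked and $W$-blocked. This refinement follows from
Theorem~\ref{t:main} and the next observation.

\begin{lem}
For each $*\in\{\cmax,\cmin,\cort\}$, the system $\cT_*(\cE)$ is
$\cT_*$-automatic.
\end{lem}

\begin{proof}
The system $\cT_*(\cE)$ has infinite breadth, since for each $n$ it has $n+1$
members meeting $E_n$ in distinct singletons. Let $\cT$ be a union-closed
subprojection of it, of infinite breadth, on a set $X\subseteq\bigcup_nE_n$.
By Lemma~\ref{l:witness}, infinite breadth survives the removal of finitely many
points or finitely many members.

If $*=\cmax$, the members of $\cT$ are finite, so $\cT_J$ always has infinite
breadth. In the other two cases they are cofinite in $X$, so $\cT_J$ is always
finite. If $*=\cmin$, each point of $X$ lies in only finitely many members of
$\cT$, so $\cT_W$ always has infinite breadth. If $*=\cort$, each point of $X$
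lies in all but finitely many members of $\cT$, so $\cT_W$ is always finite.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB}
J.~Balogh and B.~Bollob\'as,
Unavoidable traces of set systems,
\emph{Combinatorica} 25 (2005), 633--643.

\bibitem{CGP1}
Y.~Choi, M.~Ghandehari and H.~L.~Pham,
Stability of characters and filters for weighted semilattices,
\emph{Semigroup Forum} 102 (2021), 86--103.

\bibitem{CGP}
Y.~Choi, M.~Ghandehari and H.~L.~Pham,
Unavoidable subprojections in union-closed set systems of infinite breadth,
\emph{European J. Combin.} 94 (2021), article 103311; arXiv:1702.06266.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado,
A combinatorial theorem,
\emph{J. London Math. Soc.} 25 (1950), 249--255.

\bibitem{HMTU}
M.~Hru\v{s}\'ak, D.~Meza-Alc\'antara, E.~Th\"ummel and C.~Uzc\'ategui,
Ramsey type properties of ideals,
\emph{Ann. Pure Appl. Logic} 168 (2017), 2022--2049.

\bibitem{Pelayo}
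J.~de~J.~Pelayo G\'omez,
Infinite games and Ramsey properties of $F_\sigma$ ideals,
preprint, arXiv:1808.09088.

\bibitem{Ramsey}
F.~P.~Ramsey,
On a problem of formal logic,
\emph{Proc. London Math. Soc.} (2) 30 (1930), 264--286.

\end{thebibliography}

\end{document}
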